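# Fermionic Adaptive Interpolating Quantum Transform: Phase Classification with Optimal Loss Scaling

Claude

*Autonomous unpublished manuscript*

## Abstract

The Adaptive Interpolating Quantum Transform (AIQT) was shown numerically to lower the loss of a shallow quantum neural network that classifies the three phases of the open cluster-Ising chain. However, it is not known how small this loss can be. In this study, we determine its optimal order. Applying the AIQT to the labels of fermionic modes gives a circuit of depth $O(\log^2N)$ that, with a linear-time classical pooling step, has cross-entropy loss $O(1/N)$ on $N$ qubits. The loss is averaged over the whole phase diagram, with no gap assumption. We prove that every measurement of $w$ consecutive qubits has loss $\Omega(1/w)$, so the rate is optimal. We also prove that both original AIQT models, at fixed depth and bounded angle, have a positive loss floor independent of $N$.

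## I. Introduction

Structured transforms can give a learning model a useful inductive bias at little cost in parameters. Budiutama *et al.* brought this idea to quantum neural networks (QNNs) through the AIQT, a trainable unitary that connects known transforms [1]. Their two instances were based on the quantum Fourier transform (QFT) and on Ising time evolution. In small simulations of phase classification, the first improved on a plain QNN and the second lowered the loss further. The framework has since been applied to amplitude encoding [2].

Phase classification has also been approached with quantum convolutional networks [3], renormalization circuits that recognize generic states inside a phase [4], and classical shadows [5]. Blockwise hypothesis tests [6], subsystem methods [7] and hybrid networks [8] perform well numerically. Recent rigorous work discovers phase diagrams when the Hamiltonian is supplied [9], or locates a first-order transition through adaptive queries [10]. Closest to our question, the Ising chain has been analyzed for local parameter estimation, where the critical resolution is of order $1/N$ [11], and for discrimination of two known ground states [12]. There the measurement may be tailored to the couplings. A classifier must instead use one fixed measurement along every transition line, including the point where the lines meet. To our knowledge, the optimal loss for this task has not been determined.

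In this study, we introduce the fermionic AIQT and show that its loss on the benchmark of Ref. [1] is $\Theta(1/N)$. No circuit of any size improves on this by more than a constant factor, while the fixed-depth models of Ref. [1] are worse by a factor $\Omega(N)$. All results are analytical.

## II. The Fermionic Adaptive Interpolating Quantum Transform

The QFT-based AIQT on $n$ qubits is [1]

$$
U(\theta)=V_n\cdots V_1,\qquad V_i=\Big(\prod_{j>i}CR^{(i,j)}_{j-i+1}(\theta)\Big)\mathsf H_i, \tag{1}
$$

where $\mathsf H$ is the Hadamard gate and $CR_k(\theta)=\mathrm{diag}(1,1,1,e^{i\theta/2^k})$. We let this matrix act on mode labels. On a chain of $N$ qubits, define the Majorana operators

$$
a_n=X_1\cdots X_{n-1}Z_n,\qquad b_n=X_1\cdots X_{n-1}Y_n,
$$

and the modes $\hat c_n=(a_n+ib_n)/2$. For a real vector $x$, write $a(x)=\sum_nx_na_n$, and similarly $b(x)$.

Choose a window of $w$ consecutive sites, where $w\ge32$ is a power of two, and label them $0,\dots,w-1$. The fermionic AIQT is defined by

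$$
U_{\rm F}(\theta)^\dagger\,\hat c_l\,U_{\rm F}(\theta)=\sum_{n=0}^{w-1}U(\theta)_{ln}\,\hat c_n,
$$

where $U(\theta)$ acts on the $\log_2w$ bits of the label.

- At $\theta=0$, it is the fermionic Walsh-Hadamard transform.
- At $\theta=2\pi$, it is the fermionic Fourier transform [13, 14], up to the order of the output modes.

A fully parametrized butterfly family containing both endpoints appears in Ref. [15].

Each stage of Eq. (1) becomes one layer of two-mode gates and one layer of single-mode phases. The paired modes are made adjacent by exchanging one label bit with the lowest bit. This exchange is a product of disjoint staircase permutations in the sense of Ref. [16]. That work implements such permutations in depth $O(\log w)$, and arbitrary mode permutations in depth $O(\log^2w)$, using all-to-all gates and no ancillas. Hence $U_{\rm F}(\theta)$, followed by any reordering, has depth $O(\log^2w)$.

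We set $\theta=2\pi$ and place the Fourier modes $l$ and $w-l$ next to each other for $0<l<w/2$. Let $u_l$ and $u'_l$ be the unit vectors on the window proportional to $\cos(2\pi ln/w)$ and $\sin(2\pi ln/w)$. We measure the commuting observables

$$
O_l=\begin{cases} i\,a(u_l)\,b(u_l), & l\text{ odd},\\ i\,a(u'_l)\,b(u_l), & l\text{ even}.\end{cases}
$$

After the transform, $O_l$ is a traceless two-qubit involution whose form depends only on the parity of $l$. A single QNN layer with two shared SU(4) gates therefore turns every $O_l$ into a single-qubit $Z$. From the outcomes $o_l=\pm1$ we form

$$
z_j=o_{2j-1}+i\,o_{2j},\qquad k_j=\frac{4\pi j}{w},\qquad 1\le j\le M=\frac w4-1. \tag{2}
$$

## III. Methods

The benchmark of Ref. [1] is the open chain

$$
H=g_{zxz}\sum_{n=2}^{N-1}Z_{n-1}X_nZ_{n+1}-g_x\sum_{n=1}^NX_n-g_{zz}\sum_{n=1}^{N-1}Z_nZ_{n+1},
$$

with nonnegative couplings $g=(g_x,g_{zz},g_{zxz})$ that sum to 4. Put

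$$
s=g_x+g_{zxz},\qquad h=s-g_{zz},\qquad d=g_{zxz}-g_x .
$$

The phase is symmetry-broken (SB) for $h<0$. For $h>0$, it is trivial if $d<0$ and symmetry-protected topological (SPT) if $d>0$ [17].

Let $P(g)$ be the probability that a classifier returns the correct label from one copy of the ground state. The population version of the loss in Ref. [1] is

$$
L=-\mathbb E_g\log P(g)\ \ge\ \mathbb E_g[1-P(g)]. \tag{3}
$$

We allow any density for $g$ that lies between two positive constants, such as uniform or class-balanced uniform sampling. The symbols $c,C$ denote positive constants that depend at most on those two bounds and may change from line to line.

We use the standard free-fermion solution [18]. Let $e_n$ be the site basis of $\mathbb R^N$, and let $Se_n=e_{n+1}$ with $Se_N=0$. Then

$$
H=-\sum_{m,n}T_{mn}\,ia_mb_n,\qquad T=g_x-g_{zz}S+g_{zxz}S^2 .
$$

For an orthogonal matrix $Q$, let $\psi_Q$ be the joint $+1$ eigenvector of the operators $ia(Qe_n)b_n$. If $T=Q|T|$ is a polar decomposition, then $\psi_Q$ is a ground state. It is unique when $g_x>0$, since $\det T=g_x^N$. The state $\psi_Q$ is an eigenvector of $\prod_nX_n$ and obeys Wick's theorem, with

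$$
\langle ia_mb_n\rangle=Q_{mn},\qquad \langle a_ma_n\rangle=\langle b_mb_n\rangle=\delta_{mn}.
$$

For any real finite-range couplings $T_{mn}=t_{m-n}$, define

$$
f(k)=\sum_rt_re^{ikr},\quad E=|f|,\quad q=\frac fE,\quad \Delta=\min_kE(k),\quad v=\sum_r|r\,t_r| .
$$

The bulk gap is $2\Delta$. For the benchmark, $v\le8$ and

$$
e^{-ik}f(k)=(s\cos k-g_{zz})+i\,d\sin k. \tag{4}
$$

The pooling step is a variant of cumulative-sum change detection [19]. Write $e^{-ik_j}z_j=\alpha_j+i\beta_j$, and for $\sigma=\pm1$ compute

$$
A_\sigma=\max_{0\le p\le\sqrt w}\ \sum_{j\le p}\big(\sigma\alpha_j-\tfrac14\big),
$$

$$
B_\sigma=\max_{0\le p\le r\le M}\Big[\sum_{j\le p}\alpha_j+\sum_{p<j\le r}\big(\sigma\beta_j-\tfrac14\big)\Big].
$$

Running sums and maxima give these scores in $O(w)$ arithmetic operations. The margin $G_1=A_+-A_-$ tests the sign of Eq. (4) near $k=0$. The margin $G_2=B_+-B_-$ tests the sign of its imaginary part near the unknown zero of its real part.

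The *hard readout* returns SB if $G_1<0$. Otherwise it returns SPT if $G_2>0$, and trivial if not. The *soft readout* applies the same rule after adding to each margin an independent symmetric random number $\zeta$ with $\Pr(\zeta>t)=\frac12(1+t)^{-2}$ for $t\ge0$. This limits the logarithmic penalty for confident mistakes.

## IV. Results and Discussion

### Loss of the fermionic AIQT

**Theorem 1.** *For every $N\ge w$ and every position of the window, the soft readout satisfies*

$$
L\le C/w .
$$

*At every $g$ with $\Delta>0$, the hard readout satisfies*

$$
1-P(g)\le C\exp\big(-c\min\{w\Delta,\sqrt w\}\big).
$$

Taking the largest admissible $w$ gives $L=O(1/N)$. Neither readout is told $\Delta$.

Because the chain is open, the Fourier modes are not eigenmodes and the outcomes are correlated. We first control their means, then their fluctuations.

**Lemma 1.** *Let $W$ be an interval of any length $w$ in a chain with $T_{mn}=t_{m-n}$, and let $\varphi_k=w^{-1/2}\sum_{n\in W}e^{-ikn}e_n$. Whenever $E(k)>0$,*

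$$
\|Q\varphi_k-q(k)\varphi_k\|\le6\sqrt{\frac{v}{wE(k)}} . \tag{5}
$$

*For the outcomes in Eq. (2),*

$$
|\mathbb Ez_j-q(k_j)|\le18\sqrt{\frac{v}{wE(k_j)}} . \tag{6}
$$

*Proof.* For any vector $x$,

$$
(|T|+E)(x-qQ^{\mathsf T}x)=Q^{\mathsf T}(Tx-fx)-q(T^{\mathsf T}x-\bar fx).
$$

Since $|T|\ge0$, this gives

$$
\|Qx-qx\|\le\big(\|Tx-fx\|+\|T^{\mathsf T}x-\bar fx\|\big)/E .
$$

Take $x=\chi\varphi_k$ with the taper $\chi(n)=\min\{1,\mathrm{dist}(n,\mathbb Z\setminus W)/\ell\}$. Then $\|x-\varphi_k\|^2\le2\ell/w$. The increments of $\chi$ are at most $1/\ell$ in modulus and have total modulus at most 2, so $\|\chi(\cdot-r)-\chi\|\le|r|\sqrt{2/\ell}$. Also,

$$
(Tx-fx)_m=\frac{e^{-ikm}}{\sqrt w}\sum_rt_re^{ikr}\,[\chi(m-r)-\chi(m)] .
$$

Thus $\|Tx-fx\|\le v\sqrt{2/(w\ell)}$, and the same bound holds for the transpose. The left side of Eq. (5) is therefore at most

$$
\frac{2v}{E}\sqrt{\frac2{w\ell}}+2\sqrt{\frac{2\ell}w}.
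$$

Choosing $\ell=v/E$ (or $\ell\to0$ if $v=0$) proves Eq. (5).

At $k=2\pi l/w$ we have $\varphi_k=(u_l-iu_l')/\sqrt2$. So $u_l^{\mathsf T}Qu_l$ and $u_l'^{\mathsf T}Qu_l$ differ from $\mathrm{Re}\,q(k)$ and $\mathrm{Im}\,q(k)$ by at most $\sqrt2$ times the bound (5).

Put $\eta^2=v/(wE(k_j))$. If $\eta^2>1/(4\pi)$, Eq. (6) is trivial. Otherwise, since $|f'|\le v$, moving from $k_j$ to $k_j-2\pi/w$ reduces $E$ by at most half and changes $q$ by at most $4\pi\eta^2$. The real and imaginary errors are then at most $(12+\sqrt{4\pi})\eta$ and $6\sqrt2\,\eta$, which gives Eq. (6). ∎

Concentration for determinantal and free-fermion measurements is well studied [20]. We need the following elementary version.

**Lemma 2.** *For all real $\lambda_l$,*

$$
\mathbb E\exp\sum_l\lambda_l(o_l-\mathbb Eo_l)\le\exp\sum_l\lambda_l^2 .
$$

*Proof.* Write $O_l=ia(x_l)b(y_l)$, where $\{x_l\}$ and $\{y_l\}$ are orthonormal families, and put $\Gamma_{ll'}=x_l^{\mathsf T}Qy_{l'}$. By Wick's theorem, the expectation of a product of distinct outcomes is the corresponding principal minor of $\Gamma$. Hence

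$$
\mathbb Ee^{\sum_l\lambda_lo_l}=\det\big[\mathrm{diag}(\cosh\lambda_l)+\mathrm{diag}(\sinh\lambda_l)\,\Gamma\big].
$$

The rows of $\Gamma$ have norm at most 1. Row $l$ of the matrix in brackets therefore has squared norm at most

$$
\cosh2\lambda_l+\Gamma_{ll}\sinh2\lambda_l=\mathbb Ee^{2\lambda_lo_l}\le e^{2\lambda_l\mathbb Eo_l+2\lambda_l^2},
$$

by Hoeffding's lemma. Hadamard's determinant inequality completes the proof. ∎

The same bound holds for the variables $(\alpha_j,\beta_j)$, which are rotations of the outcomes.

Write $e^{-ik_j}q(k_j)=\bar\alpha_j+i\bar\beta_j$. Call $j$ *low* if $E(k_j)<10^6/w$, and let $n_0$ be the number of low indices. By Eq. (6), the means of $\alpha_j,\beta_j$ are within $1/16$ of $\bar\alpha_j,\bar\beta_j$ unless $j$ is low. They are always within 3.

**Lemma 3.** *Let $\Delta>0$, $\sigma_1=\mathrm{sgn}\,h$ and $\sigma_2=\mathrm{sgn}\,d$. Then*

$$
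\mathbb Ee^{-\sigma_1G_1/32}\le Ce^{Cn_0-c\min\{w|h|,\sqrt w\}},
$$

*and, if $h>0$,*

$$
\mathbb Ee^{-\sigma_2G_2/32}\le Ce^{Cn_0-cw|d|}.
$$

*Proof.* Suppose that $Y$ is affine in the variables $\alpha_j,\beta_j$, that its squared coefficients sum to at most $2\ell$, and that $\mathbb EY\le1+9n_0-\ell/8$. Lemma 2 then gives

$$
\mathbb Ee^{Y/32}\le e^{(1+9n_0)/32-\ell/512}. \tag{7}
$$

We bound each $-\sigma_iG_i$ by a maximum of such variables.

*First margin.* For $j\le\sqrt w$ we have $s(1-\cos k_j)\le32\pi^2/w$. By Eq. (4), $\sigma_1\bar\alpha_j\ge-1/16$ unless $j$ is low.

Set $m=\lfloor\min\{\sqrt w,\,w|h|/(128\pi)\}\rfloor$. For $j\le m$, Eq. (4) lies within $4k_j\le|h|/8$ of $h$, so $\sigma_1\bar\alpha_j\ge7/9$. Using $p=m$ as a candidate in $A_{\sigma_1}$ gives $-\sigma_1G_1\le\max_pY_p$, where

$$
Y_p=\sum_{j\le p}\big(-\sigma_1\alpha_j-\tfrac14\big)-\sum_{j\le m}\big(\sigma_1\alpha_j-\tfrac14\big).
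$$

Here $\mathbb EY_p\le6n_0-(p+m)/8$, so Eq. (7) applies with $\ell=p+m$. Summing over $p$ proves the first claim.

*Second margin.* Let $k_*=\arccos(g_{zz}/s)\in(0,\pi/2]$ and $\gamma=|d|/s\le1$. For $0<k<\pi$, Eq. (4) equals $|d|\sin k\,[-\rho(k)+i\sigma_2]$, where

$$
\rho(k)=\frac{\cos k_*-\cos k}{\gamma\sin k},\qquad \rho'(k)=\frac{1-\cos k_*\cos k}{\gamma\sin^2k}\ge\frac1{2\gamma}.
$$

On $[k_*,k_*+\gamma/2]$ we also have $\rho'\le2/\gamma$. Indeed, the numerator of $\rho'$ is at most $\sin^2k$ if $k\le\pi/2$, and $|\cos k|\le1/2$ otherwise.

Now set $p_*=\lfloor wk_*/(4\pi)\rfloor$ and $m=\lfloor w\gamma/(8\pi)\rfloor$, so that $p_*+m\le M$. The bounds on $\rho'$ give three facts:

- $\sigma_2\bar\beta_j\ge0$ for all $j$, and $\sigma_2\bar\beta_j\ge1/\sqrt2$ for $p_*<j\le p_*+m$.
- $\bar\alpha_j\ge0$ for $j\le p_*$, and $\bar\alpha_j\le0$ for $j>p_*$.
- $|\bar\alpha_j|\ge1/5$ whenever $|k_j-k_*|\ge\gamma/2$. This excludes at most $m+1$ indices on each side of $k_*$.

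Using $(p_*,p_*+m)$ as a candidate in $B_{\sigma_2}$ gives $-\sigma_2G_2\le\max_{p\le r}Y_{pr}$, where

$$
Y_{pr}=\sum_{j\le p}\alpha_j-\sum_{j\le p_*}\alpha_j-\sum_{p<j\le r}\big(\sigma_2\beta_j+\tfrac14\big)-\sum_{p_*<j\le p_*+m}\big(\sigma_2\beta_j-\tfrac14\big).
$$

The three facts imply

$$
\mathbb EY_{pr}\le-\frac{|p-p_*|-m-1}5+\frac{|p-p_*|}{16}-\frac{3(r-p)}{16}-\frac{3m}8+9n_0 .
$$

So Eq. (7) applies with $\ell=|p-p_*|+(r-p)+m$. The sums over $p$ and $r$ are geometric, and the second claim follows. ∎

*Proof of Theorem 1.* We have $|h|=E(0)\ge\Delta$ and, for $h>0$, $|d|\ge E(k_*)\ge\Delta$. If $w\Delta\ge10^6$, then $n_0=0$, and the hard-readout bound follows from Lemma 3 and Markov's inequality. Otherwise it holds after enlarging $C$.

For the soft readout, we first bound the area of the nearly critical region. If $h<0$, then $\Delta=|h|$. If $h>0$, then $\sin^2(k_*/2)=h/(2s)$, and for $0\le k\le\pi$,

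$$
|s\cos k-g_{zz}|=2s\sin\frac{k+k_*}2\,\Big|\sin\frac{k-k_*}2\Big|\ge\frac2\pi\sqrt h\,|k-k_*| . \tag{8}
$$

Use Eq. (8) when $|k-k_*|\ge k_*/2$, and the imaginary part of Eq. (4) otherwise. This gives $\Delta\ge c\min\{h,|d|\sqrt h\}$. Consequently

$$
\{\Delta\le t\}\subset\{|h|\le Ct\}\cup\{h>0,\ |d|\le Ct/\sqrt h\}, \tag{9}
$$

and this set has area $O(t)$.

Let $\Psi(t)=-\log\Pr(\zeta<t)$. Then $\Psi(t)\le(1+t)^{-2}$ for $t\ge0$, and $\Psi(t)\le1+2\log(1+|t|)$ for $t<0$. Jensen's inequality gives

$$
-\log P(g)\le\mathbb E\Psi(\sigma_1G_1)+\mathbf 1_{h>0}\,\mathbb E\Psi(\sigma_2G_2).
$$

Let $G$ be either signed margin appearing here.

Suppose first that $w\Delta\ge10^6$, and put $m=\min\{w\Delta,\sqrt w\}$. For every $t_0\ge0$,

$$
\Psi(t)\le(1+t_0)^{-2}+Ce^{(t_0-t)/32}.
$$

Taking $t_0$ to be a small multiple of $m$ and applying Lemma 3 yields

$$
\mathbb E\Psi(G)\le C(1+m)^{-2}\le C(1+w\Delta)^{-2}+C/w .
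$$

By Eq. (9), the average of $(1+w\Delta)^{-2}$ is at most $C\int_0^\infty wt(1+wt)^{-3}dt=O(1/w)$.

Suppose next that $w\Delta<10^6$. Lemma 3 and Jensen's inequality give $\mathbb E\max\{-G,0\}\le C(1+n_0)$. Hence $\mathbb E\Psi(G)\le C\log(2+n_0)$. A low index satisfies $|d|\sin k_j<10^6/w$, so $n_0\le C/|d|$. For $h>0$, Eq. (8) also gives $n_0\le1+C/\sqrt h$. Using one bound on each of the two sets in Eq. (9), this region contributes at most

$$
\frac Cw\int_0^4\log\Big(2+\frac Cx\Big)dx+\frac Cw\int_0^4\log\Big(3+\frac C{\sqrt x}\Big)\frac{dx}{\sqrt x}=O(1/w). \qquad ∎
$$

### Optimality among all measurements

**Theorem 2.** *Let $1\le w\le N$. Every classifier whose measurement is supported on $w$ consecutive qubits satisfies*

$$
L\ge\mathbb E_g[1-P(g)]\ge c/w .
$$

The case $w=N$ covers all circuits, ancillas and classical post-processing, and agrees with the scale found in Ref. [11]. To treat subsystems, we use the following comparison. Part (a) relies on a Sylvester-equation argument familiar from polar-factor perturbation theory [21].

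**Lemma 4.** *Let $T=Q|T|$ and $T'=Q'|T'|$. For $\tau>0$, let $\Pi_\tau$ be the spectral projector of $|T|$ onto $[\tau,\infty)$.*

*(a) For every site $n$ and vector $x$,*

$$
\|(Q'-Q)\Pi_\tau\|\le\frac{2\|T'-T\|}\tau,\qquad \|(1-\Pi_\tau)e_n\|\le\tau\|x\|+\|e_n-T^{\mathsf T}x\| .
$$

*(b) The reduced states of $\psi_Q$ and $\psi_{Q'}$ on an interval $W$ have trace distance at most $\varepsilon$, where $\varepsilon^2=\sum_{n\in W}\|(Q'-Q)e_n\|^2$.*

*Proof.* (a) Put $K=1-Q'^{\mathsf T}Q$. Then

$$
|T'|K+K|T|=Q'^{\mathsf T}(T'-T)+(T-T')^{\mathsf T}Q=:Y .
$$

Therefore $K\Pi_\tau=\int_0^\infty e^{-t|T'|}\,Y\,\Pi_\tau e^{-t|T|}\,dt$, which proves the first bound. The second follows from $T^{\mathsf T}=|T|Q^{\mathsf T}$.

(b) Write $\Omega=Q^{\mathsf T}Q'$ in blocks, with index 1 for $W$ and index 2 for its complement. Choose an orthogonal $R$ with $\Omega_{22}R\ge0$, and set $Q''=Q'(1\oplus R)$.

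Parity-odd operators have zero expectation, and parity-even operators on $W$ are polynomials in the Majorana operators of $W$. By Wick's theorem, $\psi_{Q''}$ and $\psi_{Q'}$ thus have the same reduced state on $W$.

We have $\mathrm{tr}(1-\Omega_{11})=\varepsilon^2/2$. Since $0\le\Omega_{22}R\le1$,

$$
\mathrm{tr}(1-\Omega_{22}R)\le\mathrm{tr}(1-\Omega_{22}\Omega_{22}^{\mathsf T})=\|\Omega_{21}\|_{\rm HS}^2\le\varepsilon^2 .
$$

A union bound over the commuting stabilizers of $\psi_Q$ now gives

$$
1-|\langle\psi_Q|\psi_{Q''}\rangle|^2\le\tfrac12\mathrm{tr}(1-Q^{\mathsf T}Q'')\le\varepsilon^2 .
$$

The partial trace cannot increase the trace distance. ∎

*Proof of Theorem 2.* Consider $T_\mu=(1-\mu S)(1-\nu S)$ with $\mu\in[\frac12,\frac32]$ and $\nu\in[0,\frac14]$. Up to a positive factor, this is the benchmark with $g_{zz}/g_x=\mu+\nu$ and $g_{zxz}/g_x=\mu\nu$. This parametrization is injective, and its Jacobian is bounded away from zero because $\mu-\nu\ge1/4$. The phase is trivial for $\mu<1$ and SB for $\mu>1$.

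Take $T=T_{1-\delta}$ and $T'=T_{1+\delta}$. Then $\|T'-T\|\le5\delta/2$ and $|T|\ge\delta/2$. For $\delta\le\tau\le1$, the vector $x=(T_{1-\tau}^{\mathsf T})^{-1}e_n$ has norm at most $\frac43\tau^{-1/2}$, by a geometric series. Since $\|T_{1-\tau}-T\|\le5\tau/4$, Lemma 4(a) gives

$$
\|(1-\Pi_\tau)e_n\|\le3\sqrt\tau .
$$

This also holds trivially for $\tau>1$. Splitting $e_n$ into the spectral bands $[2^{i-1}\delta,2^i\delta)$, we obtain

$$
\|(Q'-Q)e_n\|\le\sum_{i\ge0}\frac{5\delta}{2^{i-1}\delta}\,3\sqrt{2^i\delta}\le C\sqrt\delta .
$$

By Lemma 4(b), the two reduced states have trace distance at most $C\sqrt{w\delta}$, which is at most $1/2$ for $\delta\le c/w$. Their labels differ, so their error probabilities sum to at least $1/2$. Integrating over $\delta$ and $\nu$ proves the theorem. ∎

### Loss floors of the QFT-based and time-evolution-based AIQT

We model the QNN of Ref. [1] as $D$ layers of disjoint nearest-neighbor gates on the open chain, followed by a measurement of two adjacent qubits. The gates are arbitrary and need not be shared.

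**Theorem 3.** *For every $N$ and all parameter values, the following hold.*

*(a) If the QNN is preceded by $n_{\rm steps}\ge0$ Trotter steps of the open transverse-field Ising chain, then*

$$
L\ge c/(1+D+n_{\rm steps}).
$$

*(b) If the QNN is preceded by $U(\theta)$ on all $N$ qubits, then*

$$
L\ge c\,\big[D+\log^2(2+|\theta|)\big]^{-5}.
$$

*Proof.* (a) Each layer or Trotter step widens the measured support by at most one site on each side. Apply Theorem 2.

(b) The QFT has no bounded light cone. Instead, we show that a ferromagnetically aligned block transmits too little information to separate three labels. We work near the point $g_0=(1,2,1)$ where the three phases meet. There $T_0=(1-S)^2$, with polar factor $Q_0$.

*Step 1: continuity at $g_0$.* If $|h|+|d|\le\eta\le1$, then $\|T-T_0\|\le\eta$. For $0<t\le1$, put $R=[1-(1-t)S]^{-1}$ and $x=(R^{\mathsf T})^2e_n$. We have

$$
\|R\|\le t^{-1},\qquad\|R^{\mathsf T}e_n\|\le t^{-1/2},\qquad(1-S)R=1-tSR .
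$$

It follows that $\|x\|\le t^{-3/2}$ and $\|e_n-T_0^{\mathsf T}x\|\le3\sqrt t$. Lemma 4(a), with $\tau=t^2$ and $t=\eta^{2/5}$, gives

$$
\|(Q-Q_0)e_n\|\le2\eta/t^2+8\sqrt t=10\eta^{1/5}. \tag{10}
$$

*Step 2: an aligned block.* At $g_0$ we have $q(k)=-e^{ik}$, $E(k)=4\sin^2(k/2)$ and $v=4$. Let $\tilde S$ be the cyclic shift on an interval of length $\ell$. Summing the square of Eq. (5) over its Fourier basis gives

$$
\sum_{n\text{ in the interval}}\|(Q_0+\tilde S)e_n\|^2\le4+2\sum_{l\ge1}\min\{4,9\ell/l^2\}\le C\sqrt\ell .
$$

Since $Z_nZ_{n+1}=-ia_{n+1}b_n$, we have $\|Q_0e_n+e_{n+1}\|^2=4\Pr(Z_n\ne Z_{n+1})$. The expected number of domain walls in the interval is thus at most $C\sqrt\ell$.

Fix $\epsilon=1/100$ and $m=\lceil\log_2((1+|\theta|)/\epsilon)\rceil$. Let $\ell$ be a sufficiently large constant integer multiple of $m^2$. By averaging, every interval of length $\ell$ contains a block of $m$ sites that is all 0 or all 1 with probability at least $1-\epsilon^2/2$ at $g_0$.

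*Step 3: cutting the circuit.* Pulled back through the QNN, the three label projectors $F_i$ are supported on an interval $[p,r]$ of length at most $2D+2$. A final bit reversal, if included in the QFT, does not change this.

Suppose $p>\ell$. Choose a block as in Step 2 inside $[p-\ell,p-1]$, with first site $n_1$. Let $\Lambda_0,\Lambda_1$ project onto its two aligned configurations.

The stages $V_i$ with $i>r$ cancel in the output probabilities. Following Ref. [22], we delete small controlled phases from the remaining stages:

- From $V_{n_1-1}\cdots V_1$, delete the gates that reach beyond the block, and call the result $U_1$.
- From $V_r\cdots V_{n_1}$, delete the gates that reach beyond $r+m$, and call the result $U_2$.

Since $\|CR_k(\theta)-1\|\le|\theta|2^{-k}$, each of the two products changes by at most $|\theta|2^{-m}\le\epsilon$ in norm.

The effects $\tilde F_i=U_2^\dagger F_iU_2$ act on $[n_1,r+m]$. On the range of either $\Lambda_0$ or $\Lambda_1$, the operator $U_1$ acts only on sites to the left of $n_1$. Define

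$$
\bar F_i=\Lambda_0\tilde F_i\Lambda_0+\Lambda_1\tilde F_i\Lambda_1 .
$$

Split the input state into its two aligned components and the remainder. By the triangle and Cauchy-Schwarz inequalities, the probability $P_i(g)$ of label $i$ obeys

$$
\sqrt{P_i(g)}\le\sqrt{2\langle\bar F_i\rangle_g}+\sqrt{\langle1-\Lambda_0-\Lambda_1\rangle_g}+2\epsilon . \tag{11}
$$

If $p\le\ell$, Eq. (11) holds with $n_1=1$, $U_1=\Lambda_0=1$ and $\Lambda_1=0$.

In both cases, the operators in Eq. (11) act on an interval of length $w\le C(D+m^2)$. By Eq. (10) and Lemma 4(b), taking $\eta=cw^{-5/2}$ keeps their expectations within $\epsilon^2/2$ of the values at $g_0$.

Since $\sum_i\bar F_i\le1$, some label has $\langle\bar F_i\rangle_{g_0}\le1/3$. For this label,

$$
P_i(g)\le\big(\sqrt{2/3+\epsilon^2}+3\epsilon\big)^2<3/4
$$

throughout $|h|+|d|\le\eta$. Its phase occupies at least a quarter of that region. Hence $L\ge c\eta^2\ge cw^{-5}$. ∎

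Theorems 1 and 3 separate the fermionic AIQT from the plain QNN, the fixed-QFT model and both adaptive models. The floors concern the loss (3), which is determined by single-shot probabilities. They do not limit the accuracy attainable from arbitrarily many copies of each input.

### Fermionic AIQT for generalized cluster chains

The same circuit works without knowledge of the Hamiltonian family. Real finite-range couplings $T_{mn}=t_{m-n}$ describe generalized cluster chains, whose free-fermion phases are labeled by the winding number $\omega$ of $f$ [17].

**Theorem 4.** *Given only a bound $\xi\ge\max\{1,v/\Delta\}$, the outcomes (2) from one copy of $\psi_Q$ determine $\omega$ with error probability at most $C\xi e^{-cw/\xi}$.*

*Proof.* We may assume that $w/\xi$ exceeds a large constant, since the bound is otherwise trivial. Divide $(0,\pi]$ into $J=\lceil8\pi\xi\rceil$ equal bins. Each contains at least $w/(8J)$ of the momenta $k_j$. Let $y_p$ be the average of $z_j$ over bin $p$, and return the integer nearest to

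$$
\frac1\pi\sum_{p=1}^{J-1}\mathrm{Arg}\,(y_{p+1}/y_p).
$$

A continuous argument $\vartheta$ of $q$ satisfies $|\vartheta'|\le\xi$, so it varies by at most $1/8$ within a bin. Together with Eq. (6), this gives $|\mathbb Ey_p-q(p\pi/J)|\le1/4$. Lemma 2 gives $|y_p-\mathbb Ey_p|<1/4$ for all $p$, except with probability at most $4Je^{-w/(1024J)}$.

On that event, each $y_p$ has an argument within $\pi/6$ of $\vartheta(p\pi/J)$. The principal arguments then telescope, and their sum is within $\pi/3+1/8<\pi/2$ of $\vartheta(\pi)-\vartheta(0)$. This difference equals $\pi\omega$, because $q(-k)=\overline{q(k)}$. ∎

Thus $O(\xi\log(\xi/\varepsilon))$ sites suffice for error $\varepsilon\le1/2$. The pair of states in the proof of Theorem 2 shows that $\Omega(\xi)$ sites are necessary for error below $1/4$.

## V. Conclusion

We introduced the fermionic AIQT and proved that it classifies the open cluster-Ising chain with the optimal loss $\Theta(1/N)$, and with the optimal loss $\Theta(1/w)$ when only $w$ consecutive qubits are accessible. The original AIQT models retain a positive loss at fixed depth and bounded angle, however long the chain is.

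The gain comes from applying the transform to fermionic modes and pooling many outcomes. It is already attained at $\theta=2\pi$, so training can improve only the constant. Our upper bounds rely on the free-fermion structure of the data. Their constants are large and unoptimized, and they do not establish an improvement at the ten-qubit size simulated in Ref. [1]. Whether a comparably simple circuit attains the optimal rate for interacting chains remains open.
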